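# Density matrix renormalization on random graphs: volume law and cluster mean-field limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what the density matrix renormalization group (DMRG) can achieve for the transverse-field Ising model on large random graphs. On any graph of bounded connectivity, for arbitrary couplings and any nonzero field, we prove that the entanglement of a region in the ground state is at least proportional to the sum of the squared couplings leaving it. On random regular graphs this gives a volume law, also at the quantum spin-glass transition. It forces exponentially many retained states for every DMRG path, even to obtain the energy per site. With subexponentially many states, the DMRG reaches only the cluster mean-field energy. We compute its error at large field, and exhibit a case in which it finds order that the ground state does not have.

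## I. Introduction

The random Ising model in a transverse field (RITF) on a random graph of fixed connectivity is among the simplest frustrated quantum systems with a notion of distance. Rodríguez-Laguna [1] adapted the DMRG [2] to it and followed the quantum spin-glass transition (QSGT) on samples of up to $N=500$ sites. With random couplings the number of retained states grew slowly, whereas uniform couplings made the calculation impractical. That work left open how the entanglement at the transition scales with $N$, for both kinds of couplings.

The model has since been studied with the quantum cavity method [3], and tensor networks shaped like the graph have been developed [4]. For couplings $\pm1$, Mossi *et al.* [5] found a volume law numerically, for randomly grown regions and $N\le140$. They also discussed the rough estimate that each link across a cut contributes a fixed amount of entropy. These data do not decide the fate of the DMRG, which chooses its own cuts and can avoid the strong links.

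Rigorous work on the Ising model beyond one dimension has mostly given upper bounds on entanglement, such as that of Aizenman and Warzel [6]. Lower bounds proportional to the boundary are known for harmonic lattices [7], and the weak-coupling regime was analysed perturbatively in Ref. [8]. For dense quantum $p$-spin glasses with large $p$, Al-Ghattas, Gamarnik and Kiani [9] recently proved that low-energy matrix-product states (MPS) need dimension at least of order $\sqrt{N/\ln N}$. We know of no earlier proof of a boundary lower bound for the Ising model at general couplings and field.

In this work we prove such a bound, with no assumption on the gap, the phase or the signs of the couplings. It settles the question of Ref. [1] and gives an exponential lower bound on the number of retained states. We then identify the energy that the DMRG does reach, and quantify how disorder helps it. All results are analytical.

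Section II fixes the model, Sec. III develops the tools, Sec. IV states and proves the theorems, and Sec. V discusses them.

## II. Model

Let $X_i,Y_i,Z_i$ be the Pauli matrices on a graph with $N$ sites and connectivity at most $K$, and let

$$H=-\sum_{\langle i,j\rangle}J_{ij}Z_iZ_j-\sum_ih_iZ_i-\Gamma\sum_iX_i,\qquad \Gamma>0. \tag{1}$$

Let $W>0$ bound $|h_i|+\sum_j|J_{ij}|$ for all $i$, and put $\kappa=\Gamma/\sqrt{\Gamma^2+W^2}$. By the Perron–Frobenius theorem, the ground state $\psi$, of energy $E_0$, is unique and positive in the $Z$ basis. We write $|\hat x\rangle$ for the state with all $X_i=1$.

For a region $A$ with complement $B$, define

$$Q(A)=\sum_{i\in A,\,j\in B}J_{ij}^2,\qquad S_2(A)=-\ln{\rm Tr}\rho_A^2 .$$

The von Neumann entropy obeys $S(A)\ge S_2(A)$.

In the *random ensemble*, the graph is a uniformly random simple $K$-regular graph with $K\ge3$, and $h_i=0$. The couplings are independent and identically distributed, with $0<|J|\le1$ almost surely, and we take $W=K$. This covers the uniform law on $[-1,1]$ used in Ref. [1], the law $\pm1$, and constant couplings.

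The following standard facts hold with probability tending to one as $N\to\infty$ (w.h.p.).

* **G1.** At least $\iota|A|$ links leave each set $A$ with $|A|\le N/2$, where $\iota=\iota(K)>0$ [10].
* **G2.** For each $k$ there is $\alpha_k\in(0,1)$ such that each set $A$ with $|A|\le\alpha_kN$ contains at most $(1+1/k)|A|$ links (Ref. [11], Theorem 4.16).
* **G3.** For each $k$, only $o(N)$ links lie on loops of length at most $k$.
* **G4.** The second eigenvalue of the adjacency matrix is at most $3\sqrt K$ [12].

Consider a tree of degree at most 3 whose leaves are the sites. Each of its edges, which we call *bonds*, splits the sites in two. A *tree state with $m\ge2$ retained states* has Schmidt rank at most $m$ across every bond. This includes the open MPS along any DMRG path, and periodic MPS if $m$ is replaced by $m^2$.

Let $E(m)$ be the lowest energy over all trees and all such states, and $E_{\rm MPS}(m)$ the lowest over all paths. Let $E_{\rm cl}(k)$ be the *cluster mean-field* energy. It is the minimum over all partitions into clusters of at most $k$ sites, and all states that factorize over the clusters. Visiting the clusters one after another shows that

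$$E_0\le E(m)\le E_{\rm MPS}(m)\le E_{\rm cl}(k)\qquad\text{if } m\ge2^{k/2}. \tag{2}$$

For any state, put $u_i=1-\langle X_i\rangle$, and let $\bar u$ be its average over sites. If $O$ is Hermitian and does not act on site $i$, then

$$|\langle Z_iO\rangle|\le\sqrt{2u_i\langle O^2\rangle}. \tag{3}$$

Indeed, $Z_iO$ only connects the two eigenspaces of $X_i$, and the one with $X_i=-1$ has weight $u_i/2$.

## III. Analysis of the variational states

**(a) No spin is frozen.** Let $\sigma^i$ be the configuration $\sigma$ with spin $i$ flipped.

**Lemma 1.** *If $\sinh\theta=W/\Gamma$, then $e^{-\theta}\le\psi(\sigma^i)/\psi(\sigma)\le e^\theta$. Conditionally on the $Z$ values of all other spins, $X_i$ has mean at least $\kappa$ and $Z_i$ has variance at least $\kappa^2$.*

*Proof.* Let $V$ be the diagonal part of $H$, and let $\sigma$ maximize $r=\psi(\sigma^i)/\psi(\sigma)$. Subtract the eigenvalue equation at $\sigma^i$ from $r$ times the equation at $\sigma$:

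$$r[V(\sigma)-V(\sigma^i)]\psi(\sigma)=\Gamma(r^2-1)\psi(\sigma)+\Gamma\sum_{l\ne i}\left[r\psi(\sigma^l)-\psi(\sigma^{li})\right].$$

The last sum is nonnegative, so $r-1/r\le2W/\Gamma$, that is, $r\le e^\theta$. Exchanging $\sigma$ and $\sigma^i$ gives the lower bound.

A spin with amplitude ratio $r'\in[e^{-\theta},e^\theta]$ has $\langle X\rangle=2r'/(1+r'^2)\ge1/\cosh\theta=\kappa$, and ${\rm Var}\,Z=\langle X\rangle^2$. ∎

**(b) Replica inequality.** Fix $A$ and write $Q=Q(A)$. Take two copies $a=1,2$ of the system, and let $\Pi$ exchange the two copies of $A$. For any state $\phi$, the purity ${\rm Tr}\rho_A^2$ is the expectation of $\Pi$ in $\phi\otimes\phi$. Ref. [8] used this to view the purity as a ground-state fidelity. We instead compare with the Hamiltonian that is symmetric under $\Pi$.

Define

$$\Delta_i=Z_i^1-Z_i^2,\qquad \eta_i=\tfrac12\sum_{j\in B}J_{ij}\Delta_j\quad(i\in A),\qquad U=\sum_{i\in A}\eta_i\Delta_i,$$

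$$\mathcal H_\lambda=H^1+H^2+(1-\lambda)U .$$

In $\mathcal H_\lambda$, a link across the cut couples equal copies with strength $(1+\lambda)J_{ij}/2$ and different copies with strength $(1-\lambda)J_{ij}/2$. Two facts follow.

* For $|\lambda|\le1$, $\mathcal H_\lambda$ has the form (1) with the same $W$, so Lemma 1 applies to it.
* We have $\Pi U\Pi=-U$ and $\Pi\mathcal H_\lambda\Pi=\mathcal H_{-\lambda}$.

The ground energy $\mathcal E(\lambda)$ of $\mathcal H_\lambda$ is therefore even and analytic, with $\mathcal E(1)=2E_0$. The *cost of symmetrization* is

$$\delta=\mathcal E(0)-2E_0 .$$

**Lemma 2.** *Let $\phi$ be a normalized combination of eigenstates of $H$ with energies at most $E_0+\epsilon$. For $0<\tau\le1/(2W)$, its entropy obeys*

$$S_2(A)\ge2\tau(\delta-2\epsilon)-6K\Gamma Q\,\tau^3 . \tag{4}$$

*Proof.* We conjugate by an exponential weight, as in Agmon's method [13], but let the weight grow with imaginary time. Put $\mathcal L=\mathcal H_1-2E_0$ and

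$$v(t)=e^{-tU}e^{(\tau-t)\mathcal L}\,\phi\otimes\phi .$$

Then $\|v(0)\|^2\le e^{4\tau\epsilon}$. Since $\Pi=e^{-\tau U}\Pi e^{-\tau U}$, we also have

$${\rm Tr}\rho_A^2=\langle v(\tau)|\Pi|v(\tau)\rangle\le\|v(\tau)\|^2 .$$

The vector evolves as $\dot v=-(U+e^{-tU}\mathcal Le^{tU})v$. The Hermitian part of the operator in brackets is

$$\mathcal H_0-2E_0-\Gamma\sum_{i,a}\left[\cosh(t\nabla_i^aU)-1\right]X_i^a ,$$

where $\nabla_i^aU$ is the change in $U$ when spin $(i,a)$ flips.

Let $w_i\le W$ be the sum of $|J|$ over the cut links at site $i$. Then $|\nabla_i^aU|\le2w_i$, and Cauchy–Schwarz gives $\sum_iw_i^2\le2KQ$. For $|x|\le1$ we have $\cosh x-1\le\frac9{16}x^2$. The Hermitian part is thus at least $\delta-9K\Gamma Qt^2$, so

$$\frac d{dt}\ln\|v\|^2\le-2\delta+18K\Gamma Qt^2 .$$

Integrating from $0$ to $\tau$ gives (4). ∎

**(c) Every cut link contributes to the cost.** We test the energy against local rotations, in the spirit of Ref. [14].

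**Lemma 3.** $\delta\ge\kappa^6Q/(24K^3\Gamma)$.

*Proof.* Assume $Q>0$, fix $\lambda\in[0,1]$, and take expectations in the ground state of $\mathcal H_\lambda$. Let $\omega_n>0$ be the excitation energies. For a Hermitian operator $G$,

$$-\mathcal E''=2\sum_n\frac{|U_{n0}|^2}{\omega_n},\qquad D:=\langle[G,[\mathcal H_\lambda,G]]\rangle=2\sum_n\omega_n|G_{n0}|^2 .$$

Cauchy–Schwarz yields Bogoliubov's inequality

$$|\langle[G,U]\rangle|^2\le-\mathcal E''D. \tag{5}$$

Choose

$$G=\sum_{i\in A}\eta_i(Y_i^1-Y_i^2)=\sum_{j\in B}\Delta_jM_j,\qquad M_j=\tfrac12\sum_{i\in A}J_{ij}(Y_i^1-Y_i^2),$$

and put $R=\sum_{i\in A}\langle\eta_i^2\rangle$.

We have $[G,U]=2\mathrm i\sum_{i\in A}\eta_i^2(X_i^1+X_i^2)$, so Lemma 1 gives $|\langle[G,U]\rangle|\ge4\kappa R$. Conditioning on all spins but one in $B$, the same lemma gives $\langle\eta_i^2\rangle\ge\frac14\kappa^2\max_{j\in B}J_{ij}^2$. Hence

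$$R\ge\frac{\kappa^2Q}{4K}. \tag{6}$$

To bound $D$, we list $[G,[G,P]]$ for the terms $P$ of $\mathcal H_\lambda$ that do not commute with $G$. Here $i,l\in A$ and $j\in B$.

| $P$ | $[G,[G,P]]$ |
|---|---|
| $X_i^a,\ Z_i^a,\ Z_i^aZ_j^b$ | $4\eta_i^2P$ |
| $Z_i^aZ_l^a$ | $4(\eta_i^2+\eta_l^2)P-8\eta_i\eta_lX_i^aX_l^a$ |
| $X_j^a$ | $4M_j^2P$ |

The transverse fields in $A$ contribute at most $8\Gamma R$ to $D$. The second row has expectation at most $8\langle\eta_i^2+\eta_l^2\rangle$ in modulus, so all the diagonal terms together contribute at most $16WR$. Since $\|M_j\|\le w_j$, the fields in $B$ contribute at most $8\Gamma KQ$.

Using (6) and $\Gamma/\kappa^2\ge\max(\Gamma,2W)$, we find

$$D\le(16+32K^2)\frac{\Gamma R}{\kappa^2}\le\frac{48K^2\Gamma R}{\kappa^2}.$$

By (5) and (6), $-\mathcal E''\ge\kappa^4R/(3K^2\Gamma)\ge\kappa^6Q/(12K^3\Gamma)$. Finally, $\mathcal E'(0)=0$ gives $\delta=\int_0^1(1-\lambda)(-\mathcal E'')\,d\lambda$, and the claim follows. ∎

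**(d) Decoupling of tree states.** Measuring a few spins decouples weakly entangled blocks. This idea is due to Brandão and Harrow [15], building on Raghavendra and Tan [16]. We prove the version we need and combine it with the sparsity of the graph. For a link $e=\langle i,j\rangle$, let $c_e=\|\rho_{ij}-\rho_i\otimes\rho_j\|_1\le2$.

**Lemma 4.** *Fix $k$ and put $s_k=\alpha_k/(12k^4)$. W.h.p. the following holds for every tree state $\chi$ with $m\le e^{s_kN}$. There are a forest $F$ of links, with components of at most $k$ sites, and a random state $\chi'$, such that*

*(i) $|\mathbb E\langle O\rangle_{\chi'}-\langle O\rangle_\chi|\le4\|O\|/k$ whenever $O$ acts on at most two sites;*

*(ii) $\mathbb E\sum_{e\notin F}c_e(\chi')\le7KN/k$.*

*Proof. Cutting a tree.* A tree of degree at most $d$ with $n$ marked vertices can be split into pieces with at most $n_0\ge1$ marks each, by deleting at most $dn/n_0$ edges. To do so, root it, find a lowest vertex whose subtree has more than $n_0$ marks, and delete all edges at that vertex. Repeat on the part containing the root. Each step uses at most $d$ deletions and disposes of more than $n_0$ marks.

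*Blocks.* Apply this to the tree of $\chi$ with $n_0=\lfloor\alpha_kN\rfloor$. At most $6/\alpha_k$ bonds are deleted, and the sites fall into blocks $B_\ell$ of size at most $\alpha_kN$. By subadditivity, $S(B_\ell)$ is at most $\ln m$ times the number of deleted bonds adjacent to its piece. Hence $\sum_\ell S(B_\ell)\le N/k^4$.

*Links inside blocks.* Choose a spanning tree of each connected component $\mathcal D$ of each block.

If $|\mathcal D|>k$, then by G2 at most $|\mathcal D|/k+1\le2|\mathcal D|/k$ of its links are outside this tree. Cut the tree into pieces of at most $k$ sites, which loses at most $K|\mathcal D|/k$ further links. If $|\mathcal D|\le k$, the links outside the tree lie on short loops, and by G3 there are at most $N/k$ of these in total.

The remaining tree links form $F$. The links inside blocks therefore contribute at most $2(K+3)N/k\le4KN/k$ to (ii).

*Links between blocks.* Give each site an independent uniform axis in $\{x,y,z\}$, and let $\xi_i$ be the outcomes of measuring $\chi$ along these axes. With $\mathsf H$ the Shannon entropy at fixed axes, define for a set $T$ of sites

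$$\Phi(T)=\sum_\ell\mathsf H(\xi_{T\cap B_\ell})-\mathsf H(\xi_T).$$

Monotonicity of relative entropy under measurement gives $\Phi(\text{all sites})\le\sum_\ell S(B_\ell)\le N/k^4$.

Adding a site $i\in B_\ell$ to $T$ raises $\Phi$ by $\mathsf H(\xi_i|\xi_{T\cap B_\ell})-\mathsf H(\xi_i|\xi_T)\ge0$. If $T$ contains a site $j\notin B_\ell$, this increment is at least the conditional mutual information

$$I_{ij}=I(\xi_i:\xi_j\,|\,\xi_{T\setminus\{i,j\}}).$$

Let $T$ contain each site independently with probability $t$. Differentiating, and averaging over the neighbours of each site,

$$\frac d{dt}\mathbb E\Phi(T)=\sum_i\mathbb E\left[\Phi(T\cup i)-\Phi(T\setminus i)\right]\ge\frac{2t}K\sum_e{}'\,\mathbb EI_e ,$$

where the primed sum runs over links between blocks. Integration over $[0,1/k]$ shows that some $t\le1/k$ has $\sum_e'\mathbb EI_e\le KN/k^2$.

For this $t$, let $\chi'$ result from measuring only the spins in $T$. A given pair of sites meets $T$ with probability at most $2/k$, which proves (i).

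If $e$ meets $T$, then $c_e=0$. Otherwise, $c_e^2$ is at most the sum of the nine squared covariances of Pauli matrices on the two sites. Pinsker's inequality, averaged over the nine pairs of axes, gives $\mathbb Ec_e^2\le18\,\mathbb EI_e$. By Cauchy–Schwarz, $\mathbb E\sum_e'c_e\le3KN/k$, which completes (ii). ∎

## IV. Results

We begin with the bound for general graphs.

**Theorem 1 (reverse area law).** *For any Hamiltonian (1) and any region $A$, the ground state satisfies*

$$S(A)\ge S_2(A)\ge\frac{\kappa^9}{750K^5}\,\frac{Q(A)}{\Gamma^2}. \tag{7}$$

*So does every normalized combination of eigenstates with energies at most $E_0+\kappa^6Q(A)/(96K^3\Gamma)$.*

*Proof.* By Lemma 3, $2(\delta-2\epsilon)\ge\kappa^6Q/(24K^3\Gamma)$. In Lemma 2 take $\tau=\kappa^3/(20K^2\Gamma)$, which is allowed because $\kappa W\le\Gamma$. The numerical factor is $\frac1{20}\left(\frac1{24}-\frac6{400}\right)=\frac1{750}$. ∎

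On a hypercubic lattice with uniform couplings, (7) gives $S(A)\ge c|\partial A|$ at every $\Gamma>0$. It matches, up to a logarithm, the upper bound of Ref. [6] for rectangles in the paramagnetic phase. On random graphs it becomes a volume law.

**Theorem 2 (volume law).** *In the random ensemble there is $q>0$, depending only on $K$ and the law of $J$, with the following property. Put*

$$s=\frac{q\kappa^9}{2250K^5\Gamma^2},\qquad \varepsilon=\frac{q\kappa^6}{96K^3\Gamma}.$$

*W.h.p., simultaneously for all $\Gamma>0$:*

*(i) For every region with $N/3\le|A|\le2N/3$, the ground state has*

$$3sN\le S_2(A)\le K^2N/\Gamma^2 .$$

*(ii) Every tree state with $m\le e^{sN}$ has weight at most $e^{-sN}$ on the energies up to $E_0+\varepsilon N$. In particular,*

$$E_{\rm MPS}(m)\ge E(m)\ge E_0+(1-e^{-sN})\,\varepsilon N .$$

*Proof.* By G1, at least $\iota N/3$ links leave each such region. Choose $J_0>0$ with $K\,\mathbb P(|J|<J_0)\le\iota/6$. W.h.p. at most $\iota N/6$ links of the whole graph have $|J|<J_0$. Hence $Q(A)\ge qN$ for all these regions, with $q=J_0^2\iota/6$, and Theorem 1 gives the lower bound in (i).

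For the upper bound, Lemma 1 shows that a spin flip changes $\ln\psi$ by at most $\theta\le K/\Gamma$. Average over uniformly random configurations. The bounded-differences inequality [17] and Jensen's inequality give $\mathbb E\psi^2\le e^{N\theta^2/2}(\mathbb E\psi)^2$, that is, $|\langle\hat x|\psi\rangle|^2\ge e^{-N\theta^2/2}$. Since ${\rm Tr}\rho_A^2\ge|\langle\hat x|\psi\rangle|^4$, we get $S_2\le N\theta^2$.

For (ii), every tree of degree at most 3 has a bond with between one third and two thirds of the leaves on each side. Let $\phi$ be the normalized projection of the tree state $\chi$ onto energies up to $E_0+\varepsilon N$. Let $p_1\ge p_2\ge\dots$ be the Schmidt weights of $\phi$ across that bond. Theorem 1 applies to $\phi$, and $\chi$ has rank at most $m$. The weight in question is therefore

$$|\langle\phi|\chi\rangle|^2\le\sum_{n\le m}p_n\le\sqrt m\,e^{-3sN/2}\le e^{-sN}. \qquad ∎$$

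Thus the maximal block entropy along any DMRG path is of exact order $N$, for random and non-random couplings alike. Because the bound holds for all $\Gamma$ at once, it covers sample-dependent pseudo-critical points in any compact interval of positive fields. For $\Gamma\ge1$, part (i) also fixes the order $N/\Gamma^2$ of $S_2$.

We next identify the energy that the method does reach. This result is not specific to the Ising model.

**Theorem 3 (plateau).** *Fix $k$. W.h.p., for every spin-$\frac12$ Hamiltonian $\sum_eH_e$ on the links of the random regular graph with $\|H_e\|\le1$, and for all $m\ge2$ with $2^{k/2}\le m\le e^{s_kN}$,*

$$E_{\rm cl}(k)-\frac{9KN}k\le E(m)\le E_{\rm MPS}(m)\le E_{\rm cl}(k).$$

*Proof.* In view of (2), only the first inequality needs proof. Apply Lemma 4 to an optimal tree state. By (i), the mean energy of $\chi'$ exceeds $E(m)$ by at most $2KN/k$.

Replace $\chi'$ by the product of its reduced states on the components of $F$, counting isolated sites as components. This changes the energy only on links $e\notin F$, by at most $c_e$ each, and so by at most $7KN/k$ on average. The new state is a mixture of pure cluster products, so its energy is at least $E_{\rm cl}(k)$. ∎

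Raising $m$ from the constant $2^{k/2}$ to an exponential in $N$ therefore gains at most $9K/k$ per site. For the RITF, Theorem 2 places this plateau strictly above the true energy per site.

The height of the plateau can be computed at large field. Let $\mathcal C_p$ be the cluster of the root in bond percolation with parameter $p$ on the $K$-regular tree. With $1/\infty=0$, define

$$b(p)=\frac{Kp}2-1+\mathbb E\frac1{|\mathcal C_p|},\qquad w=\int_0^12x\;b\big(\mathbb P(|J|>x)\big)\,dx .$$

**Theorem 4 (height of the plateau).** *In the random ensemble, fix $\Gamma\ge1$ and let $m\to\infty$ with $\ln m=o(N)$. W.h.p.,*

$$\left|\frac{E(m)-E_0}N-\frac w{4\Gamma}\right|\le\frac{C_K}{\Gamma^2},$$

*and likewise for $E_{\rm MPS}$, where $C_K$ depends only on $K$. For $K=3$,*

$$w=\tfrac{25}2-18\ln2\approx0.02335\quad(J\text{ uniform on }[-1,1]),\qquad w=\tfrac12\quad(|J|=1).$$

*Proof.* The constants in $O(\cdot)$ depend only on $K$.

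*Energies.* For a set $F$ of links, let $H_F$ keep only the couplings in $F$. Put $Q_F=\sum_{e\in F}J_e^2$ and $f_i=\sum_{j:\langle i,j\rangle\in F}J_{ij}Z_j$. Then

$$H_F=L_F+\Gamma\sum_i\left(e^{-Z_if_i/2\Gamma}-X_i\right),$$

$$L_F=-\tfrac12\sum_iZ_if_i-\Gamma\sum_ie^{-Z_if_i/2\Gamma}=-\Gamma N-\frac1{8\Gamma}\sum_if_i^2+O(N/\Gamma^2).$$

Each bracket in the first line is positive semidefinite and annihilates the state

$$\phi_F(\sigma)\propto\exp\Big(\frac1{4\Gamma}\sum_{\langle i,j\rangle\in F}J_{ij}\sigma_i\sigma_j\Big).$$

By (3), $\langle\sum_if_i^2\rangle=2Q_F+O(N\sqrt{\bar u})$. So every state with $\bar u\le K^2/(2\Gamma^2)$ obeys

$$\langle H_F\rangle\ge-\Gamma N-\frac{Q_F}{4\Gamma}-O(N/\Gamma^2). \tag{8}$$

The state $\phi_F$ has $\langle X_i\rangle\ge1/\cosh(K/2\Gamma)$. It thus meets the condition on $\bar u$, and it attains (8) up to the same error.

Any state with $\langle H\rangle\le-\Gamma N$ also meets the condition, because (3) gives $\Gamma\bar u\le\frac K2\sqrt{2\bar u}$. This applies to the ground state and to an optimal cluster product, since $|\hat x\rangle$ has energy $-\Gamma N$.

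For a cluster product, let $F$ be the set of links internal to clusters. The other links contribute $-\sum J_{ij}\langle Z_i\rangle\langle Z_j\rangle=O(N\bar u)$. Moreover, $\phi_F$ is itself a cluster product. Consequently

$$E_{\rm cl}(k)-E_0=\frac{Q_{\rm all}-\max Q_F}{4\Gamma}+O(N/\Gamma^2), \tag{9}$$

where the maximum runs over partitions into clusters of at most $k$ sites.

*Forests.* Let $Q_*$ be the largest weight of a spanning forest, with link weights $J_e^2$. Cutting that forest as in Lemma 4 gives $\max Q_F\ge Q_*-KN/k$. Conversely, any $F$ in (9) becomes a forest once the links on loops of length at most $k$ are removed. So G3 gives $\max Q_F\le Q_*+o(N)$.

We evaluate $Q_*$ by the standard component count [18]. Let $\mathcal G_x$ be the graph of links with $|J|>x$. By Kruskal's algorithm, the optimal forest omits exactly

$$\beta_x=\#\text{links of }\mathcal G_x-N+\#\text{components of }\mathcal G_x$$

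of these links. Hence $Q_{\rm all}-Q_*=\int_0^12x\beta_x\,dx$.

The number of components is the sum over sites of the inverse size of their component. The graph is locally a tree, so $\beta_x/N\to b(\mathbb P(|J|>x))$ in probability. Bounded convergence gives $(Q_{\rm all}-Q_*)/N\to w$. Combining (9) with Theorem 3, applied to $H/(1+2\Gamma/K)$ with $k$ large, proves the estimate.

*The case $K=3$.* A given link of the root is absent or leads to a finite branch with probability $y=\min\{1,(1-p)/p\}$. In a finite tree, $\sum_v(1-\frac12\deg v)=1$. Averaging this identity over the position of the root gives $\mathbb E|\mathcal C_p|^{-1}=y^3-\frac32py^4$. Thus $b(p)=0$ for $p\le\frac12$, and $b(p)=\frac12(2-1/p)^3$ otherwise.

For $|J|=1$ this gives $w=\frac12$. For the uniform law,

$$w=\int_{1/2}^1(1-p)(2-1/p)^3\,dp=\tfrac{25}2-18\ln2. \qquad ∎$$

Finally, we show that the plateau can lie in the wrong phase. Let $\mathcal M=N^{-1}\sum_iZ_i$.

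**Theorem 5 (spurious order).** *Let $J_{ij}=1$, let $K$ be sufficiently large, and fix $\Gamma\in[K-\frac1{10},K-\frac1{20}]$. The ground state has $\langle\mathcal M^2\rangle\le10\sqrt K/N$. If $\ln m=o(N)$, then w.h.p., on every tree or path, each energy minimizer with $m$ retained states has $\langle\mathcal M^2\rangle\ge1/(200K)$.*

*Proof. Ground state.* We use the Griffiths–Ginibre inequalities of Ref. [19] (Theorem 1 and its corollary), at zero temperature. For $J_{ij},h_i\ge0$ they state that:

* expectations of products of $Z$'s are nondecreasing in each $J_{ij}$ and $h_i$;
* $\langle X_i\rangle$ is nonincreasing in these parameters;
* $\langle X_iZ_j\rangle\le\langle X_i\rangle\langle Z_j\rangle$.

Consider first a star with centre $0$ and $K$ leaves, with no longitudinal field. Comparison with a single link gives $\langle Z_0Z_j\rangle\ge(1+4\Gamma^2)^{-1/2}$. Comparison with an infinite field at the centre gives $\langle Z_jZ_l\rangle\le(1+\Gamma^2)^{-1}$ for distinct leaves. The sum $f$ of the leaf spins thus has $\langle f^2\rangle\le K+1$, and (3) with $O=f$ gives

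$$u_0\ge\frac{K^2}{2(K+1)(1+4K^2)}\ge\frac1{9K}.$$

By monotonicity, $\langle X_i\rangle\le1-1/(9K)$ on the full graph, in any uniform field $h\ge0$. The identity $\langle[H,Y_i]\rangle=0$ then gives

$$\Gamma\langle Z_i\rangle=\Big\langle X_i\Big(h+\sum_{j\sim i}Z_j\Big)\Big\rangle\le h+\left(K-\tfrac19\right)\max_j\langle Z_j\rangle .$$

Hence $\langle Z_i\rangle\le90h$.

At $h=0$, let $\mu_n$ be the spectral weights of $\sum_iZ_i$. The susceptibility bound reads $2\sum_n\mu_n/\omega_n\le90N$. The double commutator gives $\sum_n\mu_n\omega_n=2\Gamma\sum_i\langle X_i\rangle\le2\Gamma N$. By Cauchy–Schwarz, $N^2\langle\mathcal M^2\rangle\le N\sqrt{90\Gamma}$.

*Minimizers.* Put $\zeta=N^{-1}\sum_{\langle i,j\rangle}\langle Z_iZ_j\rangle$. A minimizer has energy at most $-\Gamma N$, so $\bar u\le\zeta/\Gamma$.

A global rotation about the $y$ axis preserves the variational class. The second derivative of the energy in the rotation angle is therefore nonnegative:

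$$\Gamma\sum_i\langle X_i\rangle+2N\zeta-2\sum_{\langle i,j\rangle}\langle X_iX_j\rangle\ge0 .$$

Since $\langle X_iX_j\rangle\ge1-u_i-u_j$, we get $K-\Gamma\le2\zeta+2K\bar u\le5\zeta$. Thus $\zeta\ge1/100$.

Now apply Lemma 4, and let primes refer to $\chi'$. With $z_i=\langle Z_i\rangle'$, split each $\langle Z_iZ_j\rangle'$ into its covariance plus $z_iz_j$.

The covariances outside $F$ are bounded by part (ii) of the lemma. The links of the forest $F$ can be assigned to distinct endpoints $i$, and by (3) each has covariance at most $2\sqrt{2u_i'}$. Also, G4 and $z_i^2\le2u_i'$ give

$$\frac1N\sum_{\langle i,j\rangle}z_iz_j\le\frac K2\langle\mathcal M^2\rangle'+3\sqrt K\,\bar u' .$$

Averaging, and using part (i),

$$\zeta\le2\sqrt{2\zeta/\Gamma}+\frac{3\sqrt K\,\zeta}\Gamma+\frac K2\langle\mathcal M^2\rangle+O(k^{-1/2}),$$

where the last constant depends only on $K$. Because $\zeta\ge1/100$, the first two terms total at most $\zeta/2$ for large $K$. The last is at most $\zeta/4$ for large $k$. Hence $\langle\mathcal M^2\rangle\ge\zeta/(2K)\ge1/(200K)$. ∎

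## V. Discussion and conclusions

The entanglement of the RITF on random regular graphs is extensive across every balanced cut, at every nonzero field. This proves the volume law observed in Ref. [5] and extends it to the most favourable cuts and to continuous disorder. It also shows that the slow growth reported in Ref. [1] cannot persist at large $N$. No choice of path, and no tree adapted to the couplings such as those of Ref. [20], avoids the exponential cost.

Theorems 3 and 4 suggest why the method nevertheless appeared to work. At large $N$ the energy levels off as $m$ grows, although it has not converged. At large field, the links that the method captures form a maximum spanning forest, which makes precise the suggestion in Ref. [1] that disorder selects a structure of strong links.

The total correlation energy per site is $K\,\mathbb EJ^2/(8\Gamma)$ to leading order. For $K=3$, the fraction lost is $1/3$ when $|J|=1$, but only $25-36\ln2\approx4.7\%$ for the uniform law. Disorder thus reduces the relative error about sevenfold without removing it.

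Three limitations should be stated.

* The constants in Theorems 1 and 2 are small and not optimized. They do not quantify the error of any particular calculation at $N\le500$.
* We have not located the QSGT. Our entanglement bounds hold wherever it lies.
* Theorem 5 concerns a ferromagnet of large connectivity. Whether the estimate $\Gamma_c\approx1.5$ for the $K=3$ spin glass [1] is shifted by the same mechanism remains open.
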